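# Optimal Random Stimuli for the Worst-Case Verification of Quantum Circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

A quantum circuit can be checked against its specification by simulating both on random stimuli. Burgholzer, Kueng, and Wille showed that at least one of the $6^n$ local quantum stimuli exposes any given error on $n$ qubits. They also bounded the detection rate of the much more expensive global stimuli in terms of the average fidelity. Neither guarantee is useful for errors such as a missing multi-controlled gate.

In this work, we determine the worst-case detection rates exactly. Every error is exposed by at least $5^n-1$ local stimuli, which is sharp, and by at least $2/3$ of the global stimuli. Both facts follow from one formula for a family of *staircase stimuli*. This family attains a constant detection rate with decision diagrams of quadratic rather than exponential size.

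We also prove a matching lower bound. The best worst-case detection rate of any distribution over stabilizer stimuli with at most $N$ nodes is $\exp(-\Theta(n^2/N))$, up to a constant factor. If fidelities are compared with a tolerance of order $2^{-n}$, quadratic size is necessary and sufficient among all quantum states.

## 1 Introduction

Random simulation is a standard way to find bugs in classical circuits, and its weakness is well known. An error that changes one row of the truth table is found by a random stimulus with probability $2^{-n}$.

For quantum circuits, Burgholzer, Kueng, and Wille [1] compared three kinds of random stimuli, which are implemented in the equivalence checker QCEC [2]. *Classical* stimuli are cheap but cannot see phase errors. *Local* stimuli are cheap, and for every error at least one of them works. *Global* stimuli detect an error with probability at least $1-\mathcal F_{\rm avg}$, where $\mathcal F_{\rm avg}$ is the average fidelity between circuit and specification. They were, however, far slower to simulate.

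Since $1-\mathcal F_{\rm avg}$ can be exponentially small even for severe errors, two questions remain. How likely is a random stimulus to find the *hardest* error? And how complex must a stimulus be to find it reliably?

In this work, we answer both questions.

- We give the exact worst-case detection rate of a family of stimuli that contains the local and the global scheme as its extremes (Theorem 1). The local guarantee of [1] rises from one stimulus to $5^n-1$. The global guarantee becomes $2/3$ for every error.
- Intermediate members of the family detect every error with probability above $1/2$, using $O(n\log n)$ gates and $O(n^2)$ decision diagram nodes. This remains true when fidelities are compared with a finite tolerance (Theorem 2).
- No distribution of stimuli achieves this with $o(n^2)$ nodes (Theorem 3). To our knowledge, comparable lower bounds were known only for product states [4] and for particular random matrix product states [5].

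Section 2 fixes notation and reviews what is known. Section 3 introduces and analyzes the stimuli, and Section 4 shows that they are optimal. Section 5 concludes. All results are analytical, and no experiments are reported.

## 2 Background and Motivation

### 2.1 Stabilizer States and Decision Diagrams

A *Pauli string* is a tensor product of $\mathbb I,X,Y,Z$. A *stabilizer state* is obtained from $|0\dots0\rangle$ by Clifford gates ($H$, $S$, CNOT). We use the following standard facts, (S1)–(S3) from the stabilizer formalism [6] and (S4) from [7], [8].

**(S1)** A group $G$ of signed Pauli strings on $j$ qubits that fixes a nonzero vector is abelian. Its order is a power of two, and its fixed space has dimension $2^j/|G|$. Stabilizer states are the case $|G|=2^j$.

**(S2)** There are $M_n=2^n\prod_{j=1}^n(2^j+1)$ stabilizer states on $n$ qubits. Their Pauli expectation values are $0$ or $\pm1$. The squared overlap of two of them is $0$ or at least $2^{-n}$.

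**(S3)** Pauli measurements turn a stabilizer state into a stabilizer state whose group depends on the outcomes only through signs.

**(S4)** Let $|u\rangle$ be a uniformly random stabilizer state in dimension $D$, and let $t\le3$. Then $\mathbb E\,|u\rangle\langle u|^{\otimes t}$ is the sum of all $t!$ permutations of the tensor factors, divided by $D(D+1)\cdots(D+t-1)$.

We fix the order of the qubits throughout. Let $r_c(\varphi)$ be the Schmidt rank of $|\varphi\rangle$ at *cut* $c$, that is, between the first $c$ qubits and the rest. The *size* of $|\varphi\rangle$ is
$$R(\varphi)=\sum_{c=0}^{n-1}r_c(\varphi).$$
A matrix product state of bond dimension $\chi$ has size at most $n\chi$.

The size also measures decision diagrams [9], the data structure used in [1]. On level $c+1$, such a diagram has one node for each nonzero subvector $(\langle x|\otimes\mathbb I)|\varphi\rangle$ with $x\in\{0,1\}^c$, up to scalar multiples. These subvectors span a space of dimension $r_c$, so there are at least $R(\varphi)$ nodes. For a stabilizer state, the subvectors are pairwise parallel or orthogonal by (S3), so there are exactly $R(\varphi)$ nodes.

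### 2.2 Verification with Random Stimuli

Let $U$ be the specification, let $V$ be the unitary of the circuit, and put $W=U^\dagger V$. We call $W$ an *error* if it is not a multiple of the identity. A stimulus $|\varphi\rangle$ *detects* the error if
$$\mathcal F(\varphi)=|\langle\varphi|W|\varphi\rangle|^2\neq1,$$
that is, if $|\varphi\rangle$ is not an eigenvector of $W$.

A *local* stimulus is a product of independent, uniformly random single-qubit stabilizer states. A *global* stimulus is a uniformly random $n$-qubit stabilizer state. (In [1], this distribution is approximated by layers of random Clifford gates.) For global stimuli, [1] gives
$$\Pr[\mathcal F=1]\le\mathcal F_{\rm avg}=\frac{2^n+|\operatorname{tr}W|^2}{2^n(2^n+1)}.\tag{1}$$
Caro et al. [3, Lemma 1] later showed that $\mathbb E[1-\mathcal F]\ge(1-\mathcal F_{\rm avg})/2$ already holds for local stimuli. Both bounds concern errors that are large on average.

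**Example 1.** Suppose that the circuit omits an initial Toffoli gate with $n-1$ controls. Then $W=\mathbb I-2|v\rangle\langle v|$ with $|v\rangle=|1\dots1\rangle|-\rangle$. On input $|1\dots1\rangle$, the output is orthogonal to the correct one. Nevertheless $1-\mathcal F_{\rm avg}<4\cdot2^{-n}$. For $n=32$, the detection rate guaranteed by (1) is below $10^{-9}$.

Global stimuli are also large. By (S4), their expected purity at the middle cut is at most $2^{1-\lfloor n/2\rfloor}$. Hence their size is at least $2^{\lfloor n/2\rfloor-2}$ with probability at least $1/2$ (see also [10]).

Worst-case guarantees are available for restricted classes, such as Clifford circuits [11], [12] and shallow geometrically local circuits [13]. For general circuits, the closest results concern the overlap of a random state with one fixed vector.

- A second-moment argument from (S4) shows that a global stimulus overlaps any fixed vector with probability above $1/2$. If that vector is itself a stabilizer state, the probability is about $2/3$ [14].
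- Magni et al. [15] computed the overlap distribution of random Clifford matrix product states with computational basis states. It is governed by the ratio $n/\chi$.
- Gaussian matrix product states with $\chi\gtrsim n$ are good test vectors in numerical linear algebra [16], [17], [5]. Camaño et al. [5] show through fourth moments that $\chi\gtrsim n$ is necessary for this particular distribution.
- Meyer, Swartworth, and Woodruff [4] proved exponential lower bounds for arbitrary *product* test vectors. They also note that one continuously distributed product vector suffices for a zero test in exact real arithmetic. A lower bound must therefore restrict either the stimuli or the precision, and we treat both cases.

These results do not identify the hardest error, and they do not rule out a better distribution of small entangled stimuli.

## 3 Stimuli Generation with Worst-Case Guarantees

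We first define the scheme and bound its cost. We then determine its detection rate, for exact comparison and for comparison with a tolerance.

### 3.1 Staircase Stimuli

Fix a *width* $w$ with $1\le w\le n$, and put $m_j=\min(w,j)$. For each non-identity Pauli string $h$ on $m$ qubits, fix a Clifford circuit $C_h$ on these qubits with $C_hZ_1C_h^\dagger=h$. A swap, a CNOT ladder, and single-qubit basis changes achieve this with $O(m)$ gates.

A *staircase stimulus* on $j$ qubits is generated recursively:

1. Generate a staircase stimulus $|\varphi'\rangle$ on the last $j-1$ qubits. On zero qubits, it is the scalar $1$.
2. Draw a bit $z$ and a non-identity Pauli string $h$ on the first $m_j$ qubits (the *window*), uniformly and independently.
3. Output $|\varphi\rangle=C_h(|z\rangle\otimes|\varphi'\rangle)$.

This is a variant of the Clifford matrix product states in [15], with one random Pauli string per step in place of a full random Clifford gate. Similar recursions are used to sample the Clifford group [18].

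Put $g=(-1)^zh$ and $K_g=C_h(|z\rangle\otimes\mathbb I)$. Then $g$ is uniform over the $2(4^{m_j}-1)$ signed non-identity Pauli strings on the window, and
$$|\varphi\rangle=K_g|\varphi'\rangle,\qquad K_g^\dagger K_g=\mathbb I,\qquad K_gK_g^\dagger=\Pi_g:=\tfrac12(\mathbb I+g).\tag{2}$$

**Example 2.** For $w=1$, each step adds a random eigenstate of $X$, $Y$, or $Z$, so we obtain local stimuli. For $w=n$, we obtain global stimuli. Indeed, given $g$, the state $|\varphi\rangle$ is by induction uniform over the stabilizer states fixed by $g$. Moreover, every stabilizer state is fixed by the same number of choices of $g$.

**Lemma 1.** *A staircase stimulus on $n$ qubits is a stabilizer state of size at most $n2^{w-1}$ and is prepared by $O(nw)$ gates.*

*Proof.* Only the size needs an argument. For $c<w$, we have $r_c\le2^c\le2^{w-1}$. For $c\ge w$, the steps that add qubits $c-w+1,\dots,1$ act only to the left of cut $c$, so they do not change $r_c$. Before these steps, only $w-1$ qubits lie to the left of the cut. Hence again $r_c\le2^{w-1}$. ∎

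### 3.2 The Exact Detection Rate

The analysis uses the numbers
$$\kappa_j=\frac1{2(2^{m_j}+1)},\qquad a_j=\prod_{i=1}^j(1-\kappa_i),\qquad b_j=\prod_{i=1}^j\kappa_i,$$
with $a_0=b_0=1$. Note that $\kappa_j$ is the probability that $g$ fixes a given stabilizer state on the window.

**Example 3.** Let $W=\mathbb I-2|v\rangle\langle v|$, where $|v\rangle$ is a product of single-qubit stabilizer states, as in Example 1. This error is detected exactly if $0<|\langle\varphi|v\rangle|<1$.

The overlap is obtained by applying the maps $K_g^\dagger$ to $|v\rangle$ one after another. At each step, a nonzero current vector is proportional to a stabilizer state on the window times a product of single-qubit stabilizer states. This form is preserved by (S3), since $m_{j-1}\ge m_j-1$. The step therefore annihilates the vector with probability $\kappa_j$ and preserves its norm with probability $\kappa_j$.

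Thus the overlap is nonzero with probability $a_n$ and has modulus one with probability $b_n$. The detection rate is $a_n-b_n$.

We will show that no error is harder than this one. The first ingredient bounds the overlap distribution for an arbitrary vector. It uses test functions with convex second derivative, a classical device for moment inequalities [19].

**Lemma 2.** *Let $\xi_1,\dots,\xi_j$ be independent, where $\xi_i$ takes the values $0,1,2$ with probabilities $\kappa_i,1-2\kappa_i,\kappa_i$. Let $f\in C^2[0,\infty)$ have a nonnegative and convex second derivative. For every vector $|v\rangle$ on $j$ qubits, a staircase stimulus satisfies*
$$\mathbb E f\big(2^j|\langle\varphi|v\rangle|^2\big)\le\mathbb E f\big(\|v\|^2\xi_1\cdots\xi_j\big).$$
*In particular, for $\|v\|=1$ and $0\le t<1$,*
$$\Pr\big[2^j|\langle\varphi|v\rangle|^2\le t\big]\le\frac{1-a_j}{(1-t)^3}.\tag{3}$$

*Proof.* We use induction on $j$. The cases $j=0$ and $v=0$ are trivial. Put
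$$x_g=\langle v|g|v\rangle/\|v\|^2\in[-1,1],\qquad\tilde f(s)=\mathbb Ef(s\|v\|^2\xi_1\cdots\xi_{j-1}).$$
The function $\tilde f''$ is again nonnegative and convex.

By (2), the vector $\sqrt2K_g^\dagger|v\rangle$ has squared norm $\|v\|^2(1+x_g)$. Apply the induction hypothesis to it and use that $g$ and $-g$ are equally likely. This gives
$$\mathbb Ef\big(2^j|\langle\varphi|v\rangle|^2\big)\le\mathbb E\tilde f(1+x_g)=\tilde f(1)+\mathbb E\,\eta(x_g),$$
where $\eta(x)=\frac12\big(\tilde f(1+x)+\tilde f(1-x)\big)-\tilde f(1)$.

The function $\eta''$ is even, nonnegative, and convex, so it is nondecreasing in $|x|$. Since $\eta(0)=\eta'(0)=0$,
$$0\le\eta(x)=x^2\int_0^1(1-s)\,\eta''(sx)\,ds\le x^2\eta(1).$$
Let $\rho$ be the normalized reduced state of $|v\rangle$ on the window. Its Pauli expansion gives
$$\mathbb E\,x_g^2=\frac{2^{m_j}\operatorname{tr}\rho^2-1}{4^{m_j}-1}\le2\kappa_j.$$
The expectation is therefore at most $\tilde f(1)+2\kappa_j\eta(1)=\mathbb E\tilde f(\xi_j)$, as claimed.

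For (3), take $f(y)=\max(0,1-y)^3$. The product $\xi_1\cdots\xi_j$ is $0$ with probability $1-a_j$ and at least $1$ otherwise. So the right-hand side equals $1-a_j$, and Markov's inequality finishes the proof. ∎

The second ingredient controls expectation values.

**Lemma 3.** *A staircase stimulus on $j\ge1$ qubits is an eigenvector of a given non-identity Pauli string $q$ with probability at most $2\kappa_j$. Moreover, for every operator $O$ and $\mu=2^{-j}\operatorname{tr}O$,*
$$\mathbb E\langle\varphi|O|\varphi\rangle=\mu,\qquad\mathbb E\,\big|\langle\varphi|O|\varphi\rangle-\mu\big|^2\le2\kappa_j\big(2^{-j}\operatorname{tr}O^\dagger O-|\mu|^2\big).\tag{4}$$

*Proof.* By (S2), the probability in question equals $\mathbb E\langle\varphi|q|\varphi\rangle^2$. We use induction and write $m=m_j$. The operator $K_g^\dagger qK_g$ is $0$ if $q$ anticommutes with $h$, and it is $\pm\mathbb I$ if $q=h$. Otherwise it is a signed non-identity Pauli string.

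If $q$ is trivial on the window, then $j>m$ and $\kappa_{j-1}=\kappa_j$, so the induction hypothesis applies directly. Otherwise, $q$ commutes with $4^m/2-1$ of the $4^m-1$ strings $h$, and at most one of them equals $q$. Since $m_{j-1}\ge m-1$, the probability is at most
$$\frac1{4^m-1}\left(1+\frac{4^m/2-2}{2^{m-1}+1}\right)=\frac1{2^m+1}=2\kappa_j.$$
For $j=1$, the second summand vanishes, so this also covers the base case.

The distribution of $|\varphi\rangle$ is invariant under Pauli strings, up to phases. Indeed, a Pauli string moved through $C_h$ remains one, $z$ is uniform, and $|\varphi'\rangle$ is invariant by induction. For Pauli strings $q\ne q'$, some Pauli string anticommutes with exactly one of them. Hence $\mathbb E\langle\varphi|q|\varphi\rangle\langle\varphi|q'|\varphi\rangle=0$. Expanding $O$ in Pauli strings now gives (4). ∎

**Theorem 1.** *For every error $W$ on $n$ qubits, a staircase stimulus of width $w$ satisfies*
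$$\Pr[\mathcal F\ne1]\ \ge\ p(n,w):=a_n-b_n,$$
*with equality for the errors in Example 3. In particular,*
$$p(n,1)=\frac{5^n-1}{6^n},\qquad p(n,n)=\frac23+\frac1{3\cdot2^n}-\frac1{M_n},\qquad p(n,w)\ge\frac23\,e^{-(n-w)/2^{w+1}}.\tag{5}$$

*Proof.* Let $P$ be the projector onto one eigenspace of $W$. Every eigenvector of $W$ has $\langle\varphi|P|\varphi\rangle\in\{0,1\}$. It therefore suffices to prove, by induction on $j\ge1$, that every projector $P\ne0,\mathbb I$ on $j$ qubits satisfies
$$\delta(P):=\Pr\big[0<\langle\varphi|P|\varphi\rangle<1\big]\ge a_j-b_j.$$
Write $m=m_j$, $\kappa=\kappa_j$, $a=a_{j-1}$, $b=b_{j-1}$, and $T=2(4^m-1)$.

*One step of the recursion.* Given $g$, we have $\langle\varphi|P|\varphi\rangle=\langle\varphi'|P_g|\varphi'\rangle$, where $P_g=K_g^\dagger PK_g$ satisfies $0\le P_g\le\mathbb I$. Since $P_g-P_g^2=K_g^\dagger P(\mathbb I-\Pi_g)PK_g$, the operator $P_g$ is a projector exactly if $g$ commutes with $P$. There are three possibilities.

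- $P_g$ is not a projector. Then it has an eigenvector with eigenvalue in $(0,1)$, and any nonzero overlap of $|\varphi'\rangle$ with this vector suffices. By (3) with $t=0$, the conditional probability is at least $a$.
- $P_g$ is a projector other than $0$ and $\mathbb I$. This requires $j\ge2$, and the conditional probability is at least $a-b$ by induction.
- $P_g\in\{0,\mathbb I\}$. We call such a $g$ *bad*.

Let $\alpha$ be the probability that $g$ commutes with $P$, and let $\beta$ be the probability that $g$ is bad. Then $\delta(P)\ge(1-\beta)a-(\alpha-\beta)b$. The target is $a_j-b_j=(1-\kappa)a-\kappa b$, so it is enough to show
$$\kappa(\lambda+1)-\beta(\lambda-1)\ge\alpha,\qquad\text{where }\lambda=\frac ab=\prod_{i<j}(2^{m_i+1}+1)\ge1.\tag{6}$$

*Counting bad choices.* Let $G_1$ and $G_0$ be the groups of signed Pauli strings on the window that fix the range and the kernel of $P$ pointwise, respectively. Then $g$ is bad exactly if $-g\in G_0\cup G_1$.

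*Case 1: both groups are nontrivial.* By (S1), the range and the kernel both have dimension $2^{j-1}$. Hence $P=(\mathbb I\pm q)/2$ for a non-identity Pauli string $q$. Here we bypass (6), because Lemma 3 gives $\delta(P)\ge1-2\kappa$.

If $m=1$, then $a_j-b_j=(5^j-1)/6^j\le2/3=1-2\kappa$. If $m\ge2$, then $\kappa\le1/10$, and so $a_j\le\frac56(1-\kappa)\le1-2\kappa$.

In the remaining cases, we may assume that $G_0$ is trivial by exchanging $P$ and $\mathbb I-P$ if necessary. Then $T\beta=|G_1|-1$, while $T\kappa=2^m-1$.

*Case 2: $|G_1|=2^m$.* Then $\beta=\kappa$, and $P=|s\rangle\langle s|\otimes P'$ for a stabilizer state $|s\rangle$ on the window. A string $g$ commutes with $P$ exactly if $g$ or $-g$ lies in $G_1$. Hence $\alpha=2\kappa$, and (6) holds with equality.

*Case 3: $|G_1|\le2^{m-1}$.* After multiplication by $T$, inequality (6) follows from
$$2^{m-1}(\lambda+3)-2\ge T\alpha.\tag{7}$$

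- For $j\ge3$, we have $\lambda\ge5(2^m+1)$. The left side of (7) then exceeds $2\cdot4^m>T$.
- For $j=2$ and $m=1$, we have $\lambda=5$, and the left side equals $6=T$.
- For $j=m\in\{1,2\}$, the left side equals $4^m-2$. Since $P$ is not scalar, the Pauli strings that commute with it form a proper subgroup modulo phases. Hence $T\alpha\le2(4^m/2-1)=4^m-2$.

This completes the induction.

*The formulas in (5).* The first is immediate. A telescoping product gives $a_w=(2+2^{-w})/3$, and $b_w=1/M_w\le2^{-w}/3$. This proves the second formula and shows that $a_w-b_w\ge2/3$. Finally,
$$p(n,w)=(1-\kappa_w)^{n-w}a_w-\kappa_w^{n-w}b_w\ge\tfrac23(1-\kappa_w)^{n-w},$$
and $-\ln(1-\kappa_w)\le\kappa_w/(1-\kappa_w)<2^{-w-1}$. ∎

For $n\ge2$, the width $w=\lceil\log_2n\rceil+1$ thus gives a detection rate of at least $\frac23e^{-1/4}>\frac12$ with fewer than $2n^2$ nodes. Consequently, $s$ independent stimuli miss any given error with probability below $2^{-s}$.

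**Example 4.** Consider Example 1 with $n=32$. A local stimulus finds the missing gate with probability about $0.3\%$. A staircase stimulus of width $6$ has at most $1024$ nodes. By (5), it finds this error, and any other, with probability above $54\%$.

Errors that are large on average remain easier to find. Put $\mathcal F_{\rm ent}=4^{-n}|\operatorname{tr}W|^2$. Applying (4) to $O=W$ gives
$$\Pr[\mathcal F=1]\le\mathbb E\,\mathcal F\le\mathcal F_{\rm ent}+\frac{1-\mathcal F_{\rm ent}}{2^w+1},$$
which is exactly (1) for $w=n$.

### 3.3 Detection with a Finite Tolerance

A numerical simulator can only tell whether $1-\mathcal F$ exceeds some tolerance. We measure the severity of an error by its effect on the worst input,
$$\varepsilon(W)=\max_\psi\big(1-\mathcal F(\psi)\big).$$
A reflection $W=\mathbb I-2|v\rangle\langle v|$ has $\varepsilon(W)=1$ and
$$1-\mathcal F(\varphi)=4|\langle v|\varphi\rangle|^2\big(1-|\langle v|\varphi\rangle|^2\big)\le4|\langle v|\varphi\rangle|^2.\tag{8}$$
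Averaging over basis states $|v\rangle$ shows that, for every distribution of stimuli, some reflection has $\mathbb E[1-\mathcal F]\le4\cdot2^{-n}$. So no scheme can afford a tolerance of larger order than $2^{-n}$. Staircase stimuli reach this scale.

**Theorem 2.** *For every error $W$ and $0\le t<1$, a staircase stimulus of width $w$ satisfies*
$$\Pr\left[1-\mathcal F>\frac{t\,\varepsilon(W)}{2^{n+3}}\right]\ge1-\frac{1-a_n}{(1-t)^3}-\frac4{2^w+1}.$$
*In particular, let $n\ge7$ and $w=\lceil\log_2n\rceil+4$. Then the size is below $16n^2$, and $1-\mathcal F>2^{-n-7}\varepsilon(W)$ holds with probability above $1/2$.*

*Proof.* Let $|e_i\rangle$ be an orthonormal eigenbasis of $W$ with eigenvalues $\zeta_i$, and put $\pi_i=|\langle e_i|\varphi\rangle|^2$. Since $|\zeta_i|=1$,
$$1-\mathcal F(\varphi)=\sum_{i<i'}\pi_i\pi_{i'}|\zeta_i-\zeta_{i'}|^2.$$
Let $\Delta$ be the largest distance between two eigenvalues, attained by $\zeta_1$ and $\zeta_2$. The identity above shows that $\varepsilon(W)\le\Delta^2/2$.

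Each eigenvalue has distance at least $\Delta/2$ from $\zeta_1$ or from $\zeta_2$. We may thus assume that at least half of the eigenvalues, counted with multiplicity, have distance at least $\Delta/2$ from $\zeta_1$. Let $P$ project onto their eigenvectors. Then
$$1-\mathcal F(\varphi)\ge\frac{\Delta^2}4\,\pi_1\langle\varphi|P|\varphi\rangle\ge\frac{\varepsilon(W)}2\,\pi_1\langle\varphi|P|\varphi\rangle.$$

By (4), $\langle\varphi|P|\varphi\rangle$ has mean at least $1/2$ and variance at most $1/(4(2^w+1))$. By Chebyshev's inequality, it is below $1/4$ with probability at most $4/(2^w+1)$. Inequality (3) bounds the probability that $\pi_1\le t2^{-n}$. A union bound gives the first claim.

For the second claim, take $t=1/16$. Here $a_n\ge\frac23e^{-1/32}\ge\frac{31}{48}$ and $2^w\ge128$. The failure probability is at most $\frac{17}{48}\left(\frac{16}{15}\right)^3+\frac4{129}<\frac12$. ∎

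## 4 Optimality Study

We now show that quadratic size cannot be avoided by any distribution of stimuli.

### 4.1 A Lower Bound for All Stimuli

**Theorem 3.** *Let $\gamma=5\cdot10^{-7}$. For every distribution of $n$-qubit states $|\varphi\rangle$ of size at most $N$, there is a stabilizer state $|v\rangle$ with*
$$\mathbb E_\varphi\big[2^{n/2}|\langle v|\varphi\rangle|\big]\le2e^{-\gamma n^2/N}.\tag{9}$$
*For the error $W=\mathbb I-2|v\rangle\langle v|$, which has $\varepsilon(W)=1$, the following hold.*

*(a) For every $\theta>0$, we have $\Pr[1-\mathcal F\ge\theta2^{-n}]\le4\theta^{-1/2}e^{-\gamma n^2/N}$.*

*(b) If all stimuli are stabilizer states, then $\Pr[\mathcal F\ne1]\le2e^{-\gamma n^2/N}$.*

The hard error is a single multi-controlled gate conjugated by a Clifford circuit. The constant $\gamma$ has not been optimized.

As in [4], we choose $|v\rangle$ at random. Instead of a product state, we alternate between entangled blocks and runs of single qubits. An entangled block turns low Schmidt rank into a loss of overlap (Lemma 4). The single qubits after it make every nearby cut of low rank contribute to this loss (Lemma 5).

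**Lemma 4.** *Let $\omega$ be a density matrix of rank at most $D/2$ on a qubit register of dimension $D$. Let $|u\rangle$ be a uniformly random stabilizer state. Then*
$$\mathbb E\sqrt{D\langle u|\omega|u\rangle}\le1-\tfrac1{48}\operatorname{tr}\omega^2.$$

*Proof.* Put $y=D\langle u|\omega|u\rangle$ and $x=y-1=D\langle u|Q|u\rangle$, where $Q=\omega-\mathbb I/D$ is traceless. By (S4) and $Q\le\mathbb I$,
$$\mathbb Ex^2=\frac{D\operatorname{tr}Q^2}{D+1},\qquad\mathbb Ex^3=\frac{2D^2\operatorname{tr}Q^3}{(D+1)(D+2)}\le2\,\mathbb Ex^2.$$
The rank assumption gives $\operatorname{tr}\omega^2\ge2/D$. Hence $\operatorname{tr}Q^2=\operatorname{tr}\omega^2-1/D\ge\frac12\operatorname{tr}\omega^2$, and so $\mathbb Ex^2\ge\frac13\operatorname{tr}\omega^2$.

We have $x=(\sqrt y-1)(\sqrt y+1)$ and $(\sqrt y+1)^2\le4+2x$. The Cauchy–Schwarz inequality yields
$$(\mathbb Ex^2)^2\le\mathbb E(\sqrt y-1)^2\cdot\mathbb E\big[(4+2x)x^2\big]\le(2-2\,\mathbb E\sqrt y)\cdot8\,\mathbb Ex^2.$$
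Therefore $\mathbb E\sqrt y\le1-\frac1{16}\mathbb Ex^2$, and the claim follows. ∎

**Lemma 5.** *Let $\chi=2^k$ and $\ell=\lfloor k/3\rfloor$. Consider a state $|\psi\rangle$. Let $A$ be its first $k+\ell+1$ qubits, and let $B$ be the next $\ell$ qubits. Suppose that at least $\nu$ of the $\ell+1$ cuts $|A|,\dots,|A|+\ell$ have Schmidt rank at most $\chi$. Draw a global stimulus $|u\rangle$ on $A$ and an independent local stimulus $|l\rangle$ on $B$, and put*
$$y=2^{|A|+\ell}\,\big\|(\langle u|\otimes\langle l|\otimes\mathbb I)|\psi\rangle\big\|^2.$$
*Then $\mathbb E\sqrt y\le1-\nu/(2304\chi)$.*

*Proof.* Since $\mathbb Ey=1$, the case $\nu=0$ is Jensen's inequality. Let $\nu\ge1$ and $D=2^{|A|}$. Moving one qubit across a bipartition changes the Schmidt rank by a factor of at most two. Hence all $\ell+1$ cuts have rank at most $2^\ell\chi=D/2$.

Write $\rho_S$ for the reduced state of $|\psi\rangle$ on a set $S$ of qubits. Define the operator $\sigma=2^\ell\langle l|\rho_{A\cup B}|l\rangle$ on $A$. Then
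$$y=D\langle u|\sigma|u\rangle,\qquad\mathbb E\sigma=\rho_A,\qquad0\le\sigma\le2^\ell\rho_A.$$
Both $\sigma$ and $\rho_A$ have rank at most $D/2$.

*Step 1: large purity.* Suppose that $\operatorname{tr}\rho_A^2>4^{-\ell}$. Jensen's inequality over $|l\rangle$ and Lemma 4 give $\mathbb E\sqrt y\le1-4^{-\ell}/48$. This suffices, because $\nu\le\ell+1\le2^\ell$ and $\chi\ge8^\ell$. From now on, we may assume that $\operatorname{tr}\rho_A^2\le4^{-\ell}$. Then $\operatorname{tr}\sigma^2\le1$ for every $|l\rangle$.

*Step 2: reduction to a second moment.* Put $\tau=\operatorname{tr}\sigma$. For $\tau>0$, Lemma 4 applied to $\sigma/\tau$ gives
$$\mathbb E_u\sqrt y\le\frac{1+\tau}2-\frac{(\sqrt\tau-1)^2}2-\frac{\operatorname{tr}\sigma^2}{48\,\tau^{3/2}}\le\frac{1+\tau}2-\frac{\operatorname{tr}\sigma^2}{384}.$$
The last inequality uses the third term if $\tau\le4$. If $\tau>4$, it uses the second term and $\operatorname{tr}\sigma^2\le1$. The resulting bound also holds for $\tau=0$. Since $\mathbb E\tau=1$, it remains to show that $\mathbb E\operatorname{tr}\sigma^2\ge\nu/(6\chi)$.

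*Step 3: every cut of low rank contributes.* On each qubit of $B$, the second moment in (S4) is $(\mathbb I+\mathrm{SWAP})/6$. Therefore
$$\mathbb E\operatorname{tr}\sigma^2=\left(\tfrac23\right)^\ell\sum_{S\subseteq B}\operatorname{tr}\rho_{A\cup S}^2.\tag{10}$$
We organize this sum by a cut position, in the spirit of the domain wall counting used for random circuits [20].

Identify $B$ with $\{1,\dots,\ell\}$. For $0\le c\le\ell$, let $d_c(S)$ be the size of the symmetric difference between $S$ and $\{1,\dots,c\}$. Call $c$ *good* if cut $|A|+c$ has rank at most $\chi$. For good $c$, the state $\rho_{A\cup S}$ has rank at most $2^{d_c(S)}\chi$, so its purity is at least $2^{-d_c(S)}/\chi$.

Let $c(S)$ be the smallest minimizer of $d_c(S)$ over $0\le c\le\ell$. The weights $(2/3)^\ell2^{-d_c(S)}$ form a probability distribution $\Pr_c$ on the sets $S$. Under it, $S$ arises from $\{1,\dots,c\}$ by flipping each membership independently with probability $1/3$. Thus (10) gives
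$$\mathbb E\operatorname{tr}\sigma^2\ge\frac1\chi\sum_{c\text{ good}}\Pr\nolimits_c[c(S)=c].$$

Under $\Pr_c$, the sequences $(d_{c+i}-d_c)_{i\ge0}$ and $(d_{c-i}-d_c)_{i\ge0}$ are independent $\pm1$ random walks that step up with probability $2/3$. Such a walk never falls below its starting point with probability at least $1/2$. So the first walk stays nonnegative with probability at least $1/2$. The second is positive for all $i\ge1$ with probability at least $\frac23\cdot\frac12$. Together, these events imply $c(S)=c$. Hence each good $c$ contributes at least $1/(6\chi)$. ∎

*Proof of Theorem 3.* Note that $N\ge n$. Choose $\chi=2^k$ with $20N/n\le\chi<40N/n$. Put $\ell=\lfloor k/3\rfloor$ and $L=k+2\ell+1$. Then $L\le5(\ell+1)$ and $L\le\chi$.

If $n<L$, then $n^2/N<40n/\chi<40$, so the right side of (9) exceeds one. A uniformly random basis state $|v\rangle$ then satisfies (9) on average, by Jensen's inequality.

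Now let $n\ge L$. Split the qubits into $\lfloor n/L\rfloor\ge n/(2L)$ consecutive blocks of length $L$ and a remainder. Draw $|v\rangle$ as a product of independent states: $|u\rangle\otimes|l\rangle$ as in Lemma 5 on each block, and a local stimulus on the remainder. This is a stabilizer state, and its distribution does not depend on $|\varphi\rangle$.

Fix $|\varphi\rangle$. Lemma 5 considers $\ell+1$ cuts per block, which makes at least $n/10$ distinct cuts in total. Fewer than $N/\chi\le n/20$ cuts of $|\varphi\rangle$ have rank above $\chi$. Let $\nu_i$ count the considered cuts of rank at most $\chi$ in block $i$. Then $\sum_i\nu_i\ge n/20$.

Project $|\varphi\rangle$ onto the factors of $|v\rangle$ from left to right, normalizing after each block and stopping if the result is zero. These projections do not increase the Schmidt rank at later cuts. Moreover, $2^{n/2}|\langle v|\varphi\rangle|$ is the product of the successive factors $\sqrt y$ and one factor for the remainder, whose conditional mean is at most one. Applying Lemma 5 conditionally to each block gives
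$$\mathbb E_v\big[2^{n/2}|\langle v|\varphi\rangle|\big]\le\prod_i\left(1-\frac{\nu_i}{2304\chi}\right)\le e^{-n/(46080\chi)}\le e^{-\gamma n^2/N}.$$
Averaging over $|\varphi\rangle$ shows that some fixed $|v\rangle$ satisfies (9).

By (8), the event in (a) implies $2^{n/2}|\langle v|\varphi\rangle|\ge\sqrt\theta/2$. By (8) and (S2), the event in (b) implies $2^{n/2}|\langle v|\varphi\rangle|\ge1$. Markov's inequality proves both claims. ∎

Correlating several stimuli does not help. For any jointly drawn list of $s$ stimuli, apply the theorem to a uniformly chosen entry and take a union bound. The bounds in (a) and (b) then grow by a factor of at most $s$.

Inequality (9) is not specific to verification. For *every* distribution of normalized matrix product states of bond dimension $\chi$, some unit vector has mean overlap at most $2\cdot2^{-n/2}e^{-\gamma n/\chi}$ with the sample. The requirement $\chi\gtrsim n$, found in [5] for Gaussian tensors, therefore cannot be removed by changing the distribution.

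### 4.2 The Resulting Trade-off

**Corollary 1.** *For $N\ge n$, let $p^*(n,N)$ be the best worst-case detection rate of any distribution of stabilizer stimuli with at most $N$ nodes. Then*
$$\tfrac23\,e^{-n^2/(2N)}\le p^*(n,N)\le2\,e^{-\gamma n^2/N}.$$
*Moreover, no distribution of stabilizer states has a worst-case rate above $p(n,n)$. No distribution of product stabilizer states has a worst-case rate above $p(n,1)$.*

*Proof.* The upper bound is Theorem 3(b). For the lower bound, take the largest $w\le n$ with $n2^{w-1}\le N$. Then $w=n$ or $2^w>N/n$, and Lemma 1 and (5) apply.

For the last two claims, fix a stabilizer state $|\varphi\rangle$ and let $W$ be the reflection about a random global stimulus $|v\rangle$. By Clifford invariance and Example 3, with the two states exchanged, $|\varphi\rangle$ detects $W$ with probability $p(n,n)$. Averaging over $|\varphi\rangle$ yields a fixed $|v\rangle$ that is detected with at most this probability. For product states, take $|v\rangle$ to be a local stimulus instead. ∎

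Table 1 collects the guarantees.

**Table 1: Cost and worst-case detection rate per stimulus**

| Scheme | Gates | Size | Detection rate |
|---|---|---|---|
| Classical | $O(n)$ | $n$ | $0$ (see [1]) |
| Local | $O(n)$ | $n$ | $(5^n-1)/6^n$ |
| Staircase, $w=\lceil\log_2n\rceil+1$ | $O(n\log n)$ | $<2n^2$ | $>1/2$ |
| Global | $O(n^2)$ | typically $2^{\Omega(n)}$ | $\frac23+\frac1{3\cdot2^n}-\frac1{M_n}$ |

The comparison supports three conclusions.

- Local stimuli need on the order of $(6/5)^n$ simulations in the worst case. Reweighting the $6^n$ states cannot improve their rate.
- Global stimuli find every error after at most $1.5$ simulations in expectation. Their rate is optimal among stabilizer stimuli, but they are exponentially large.
- Staircase stimuli come within any fixed constant of the global rate at size $O(n^2)$. This order is optimal among stabilizer stimuli under exact comparison. It is optimal among all stimuli under a tolerance of order $2^{-n}$.

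These statements concern the size of the stimulus. Intermediate states may still grow during the simulation, depending on the circuit, so no bound on the total runtime is implied. The size bound also does not constrain data structures that store all stabilizer states compactly [10].

## 5 Conclusion

We determined exactly how well local and global quantum stimuli detect the hardest error, and we showed that a missing multi-controlled gate is such an error. Staircase stimuli interpolate between the two schemes. At logarithmic width, they detect every error with constant probability and have decision diagrams of quadratic size. A matching lower bound shows that this size is optimal up to a constant factor. The sharp constant in the exponent of Corollary 1 and the runtime of these stimuli on benchmark circuits remain open.

## References

[1] L. Burgholzer, R. Kueng, and R. Wille, "Random stimuli generation for the verification of quantum circuits," in *Asia and South Pacific Design Automation Conf.*, 2021.

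[2] L. Burgholzer and R. Wille, "QCEC: A JKQ tool for quantum circuit equivalence checking," *Software Impacts*, 2021.

[3] M. C. Caro et al., "Out-of-distribution generalization for learning quantum dynamics," *Nat. Commun.*, 2023. arXiv:2204.10268.

[4] R. A. Meyer, W. Swartworth, and D. P. Woodruff, "Understanding the Kronecker matrix-vector complexity of linear algebra," 2025. arXiv:2502.08029.

[5] C. Camaño, E. N. Epperly, R. A. Meyer, and J. A. Tropp, "Linear algebra at exponential scale via tensor network dimension reduction," 2026. arXiv:2606.15350.

[6] S. Aaronson and D. Gottesman, "Improved simulation of stabilizer circuits," *Phys. Rev. A*, vol. 70, 2004.

[7] R. Kueng and D. Gross, "Qubit stabilizer states are complex projective 3-designs," 2015. arXiv:1510.02767.

[8] H. Zhu, "Multiqubit Clifford groups are unitary 3-designs," *Phys. Rev. A*, vol. 96, 2017.

[9] A. Zulehner and R. Wille, "Advanced simulation of quantum computations," *IEEE Trans. on CAD*, 2019.

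[10] L. Vinkhuijzen et al., "LIMDD: A decision diagram for simulation of quantum computing including stabilizer states," *Quantum*, vol. 7, 2023.

[11] N. Linden and R. de Wolf, "Lightweight detection of a small number of large errors in a quantum circuit," *Quantum*, 2021. arXiv:2009.08840.

[12] D. Thanos, T. Coopmans, and A. Laarman, "Fast equivalence checking of quantum circuits of Clifford gates," 2023. arXiv:2308.01206.

[13] S. Bravyi, N. Parham, and M. Tran, "Identity check problem for shallow quantum circuits," 2024. arXiv:2401.16525.

[14] H. J. García, I. L. Markov, and A. W. Cross, "On the geometry of stabilizer states," *Quantum Inf. Comput.*, 2014. arXiv:1711.07848.

[15] B. Magni, A. Christopoulos, A. De Luca, and X. Turkeshi, "Anticoncentration in Clifford circuits and beyond: From random tensor networks to pseudo-magic states," 2025. arXiv:2502.20455.

[16] B. T. Rakhshan and G. Rabusseau, "Tensorized random projections," in *AISTATS*, 2020.

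[17] P. Cazeaux, M.-S. Dupuy, and R. Figueroa Justiniano, "Linear-scaling tensor train sketching," 2026. arXiv:2603.11009.

[18] R. Koenig and J. A. Smolin, "How to efficiently select an arbitrary Clifford group element," *J. Math. Phys.*, vol. 55, 2014.

[19] T. Figiel et al., "Extremal properties of Rademacher functions with applications to the Khintchine and Rosenthal inequalities," *Trans. Amer. Math. Soc.*, vol. 349, 1997.

[20] A. M. Dalzell, N. Hunter-Jones, and F. G. S. L. Brandão, "Random quantum circuits anticoncentrate in log depth," *PRX Quantum*, vol. 3, 2022.
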